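\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\coll}{\operatorname{coll}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Inapproximability of the Order\\ of the Restricted Isometry Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The order of a sensing matrix is the largest sparsity at which it has the restricted isometry property (RIP) with a given parameter $\delta$. We prove that the order cannot be approximated within $N^{1-\eps}$ unless $\mathsf{P}=\mathsf{NP}$, where $N$ is the number of columns and $\eps>0$ and $\delta\in(0,1)$ are arbitrary constants. More precisely, it is NP-hard to distinguish matrices that satisfy the RIP of order $N^{1-\eps}$ with parameter $\delta$ from matrices that fail it at order $N^{\eps}$ with parameter $\delta+N^{-1-\eps}$. The same factor holds for the spark of a real matrix, and for the sparsity up to which $\ell_\tau$ minimization succeeds, for every $\tau<1$.

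The main tool is a local-to-global theorem for sparse signed measures. We construct polynomially many short linear views of a long vector, such that any nearly consistent family of sparse measures on these views is close to the image of one global measure.
\end{abstract}

\section{Introduction}

A vector is \emph{$k$-sparse} if at most $k$ of its coordinates are nonzero. A real $m\times N$ matrix $\Phi$ satisfies the RIP of order $k$ with parameter $\delta$ when
\[
(1-\delta)\norm{x}_2^2\le\norm{\Phi x}_2^2\le(1+\delta)\norm{x}_2^2
\]
for all $k$-sparse $x$. This condition guarantees that sparse signals can be recovered from their measurements~\cite{CT05}. Random matrices satisfy it with $k$ almost linear in $m$, and a good explicit substitute is hard to find~\cite{BDFKK,KM26}. It would therefore be useful to be able to check a given matrix.

Koiran and Zouzias~\cite{KZ11} asked for the complexity of computing or approximating the order and the parameter. They gave the first hardness results, under hypotheses on dense subgraphs of random graphs, and left open whether $\mathsf P\neq\mathsf{NP}$ suffices. The exact problem was later shown to be NP-hard~\cite{BDMS13,TP14}. Natarajan and Wu~\cite{NW14} ruled out every constant approximation factor under the small-set expansion hypothesis, and average-case hardness was studied in~\cite{WBP16,DKWB21}. Weed~\cite{Weed18} proved that some constant factor is NP-hard, simultaneously in the order and in the parameter.

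A related quantity is the \emph{spark}, the least number of nonzero coordinates of a nonzero kernel vector. Over the reals, Bhattiprolu, Guruswami, Lee and Ren~\cite{BGLR25} showed that it is NP-hard to approximate within any constant, by a randomized reduction. Bhattiprolu~\cite{Bha26} obtained the factor $2^{\log^{1-\eps}N}$ for the $\ell_1\to\ell_2$ distortion of a subspace, by a randomized quasi-polynomial reduction.

For codes over finite fields and for lattices, polynomial factors were reached in 2026~\cite{OAI26,HS26}, and Song~\cite{Song26} obtained the optimal exponents for nearest codeword and closest vector. The reductions of~\cite{OAI26,HS26} impose Reed--Solomon constraints modulo a prime. Such constraints are not linear over $\RR$, and they do not control the magnitude of real coordinates. The very recent preprint~\cite{SVP26} announces the corresponding resolution for the Euclidean shortest vector problem, and also treats the minimum distance of codes. We have seen only an excerpt of it, and it may overlap with our corollary on the spark. We use none of these results.

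\subsection*{Negative Results}

We determine the approximation exponent of the order. Fix $\delta\in(0,1)$ and $\eps>0$. Theorem~\ref{square} states that it is NP-hard to tell the following two kinds of $N\times N$ matrices apart:
\begin{itemize}
\item those that satisfy the RIP of order $N^{1-\eps}$ with parameter $\delta$;
\item those that do not satisfy the RIP of order $N^{\eps}$, even with parameter $\delta+N^{-1-\eps}$.
\end{itemize}
The order is at most $N$, so the exponent is best possible. The reduction is deterministic, its output has entries of $O(\log N)$ bits, and it does not use the PCP theorem. Theorem~\ref{rect} extends the result to every polynomial aspect ratio, by a randomized reduction.

Both theorems come from a statement about subspaces of $\RR^N$ (Theorem~\ref{subspace}). It is NP-hard to decide whether a subspace contains a nonzero $N^\eps$-sparse vector, or whether each of its vectors keeps a fraction $N^{-\eps}$ of its $\ell_1$ norm after any $N^{1-\eps}$ coordinates are deleted. This also gives the optimal exponent for the spark and for recovery by $\ell_\tau$ minimization with $\tau<1$ (Corollary~\ref{ltau}).

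Our margin in $\delta$ is inverse polynomial. Weed's margin is constant, for a constant gap in the order. We do not obtain a constant margin together with a large gap, and we do not cover $\ell_1$ minimization. All our results concern the worst case.

\subsection*{Positive Results}

The hardness results rest on a method for certifying the consistency of sparse measures (Theorem~\ref{global}). Consider a vector of about $n$ symbols, and let $K$ be an arbitrarily large power of $n$. We construct $n^{O(1)}$ linear views of this vector, each with $K^{O(1)}$ possible values, where neither exponent depends on $K$. If $K$-sparse signed measures on these views nearly agree with each other, then they are close to the images of a single sparse measure on long vectors.

Signed weights on local assignments go back to Dinur, Kindler, Raz and Safra~\cite{DKRS03}. Their recursion has about $\log\log n$ levels and pays for a large field at each of them, which limits the gap to $N^{c/\log\log N}$. We replace evaluation at a random point of a large field by a lossless condenser with few seeds~\cite{GUV09}, namely that of Kalev and Ta-Shma~\cite{KT22}. It can be realized by multiplication with a vector of polynomials. Hashing the rows of a matrix then commutes with hashing its columns, and each level of our recursion costs only a polylogarithmic factor.

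Several other ingredients have known ancestors. Comparing rows with columns is the usual test for product codes~\cite{AS98}. Our recursive treatment of linear forms resembles the inner-product argument of~\cite{BCCGP16}. The $\ell_1$ isometry property of lossless expanders is from~\cite{BGIKS08}, and the add-and-prune argument of Section~\ref{gluing} is familiar from greedy recovery~\cite{NT09}. Tensor powers are the standard way to amplify gaps in minimum distance~\cite{DMS03}.

\subsection*{Organization of the paper}

Section~\ref{lossless} constructs the hash families. Section~\ref{gluing} reconstructs a measure on matrices from measures on hashed rows and columns. Section~\ref{local} applies this recursively to prove the local-to-global theorem. Section~\ref{sat} gives the reduction from 3SAT to subspaces and amplifies its gap. Sections~\ref{sec:square} and~\ref{sec:rect} treat square and rectangular sensing matrices. The appendix contains a proof of the Kalev--Ta-Shma bound, so that the deterministic results are self-contained.

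\section{Lossless Families}\label{lossless}

A \emph{measure} on a finite set $\Omega$ is any vector $\mu\in\RR^\Omega$; negative entries are allowed. A norm without subscript is the $\ell_1$ norm. We write $\mu|_S$ for the restriction of $\mu$ to $S$, and for real $k\ge0$ we set
\[
\sigma_k(\mu)=\min_{|S|\le k}\norm{\mu|_{\Omega\setminus S}}.
\]
The image of $\mu$ under a map $f$ is $f_*\mu(y)=\sum_{f(x)=y}\mu(x)$. Taking images increases neither the norm nor the size of the support.

Let $\mu^f$ be obtained from $\mu$ by keeping one entry of largest magnitude in each fiber of $f$. The \emph{collision mass} is $\coll_f(\mu)=\norm{\mu-\mu^f}$. It equals the distance from $\mu$ to the set of measures on whose support $f$ is injective. In particular it is a $1$-Lipschitz function of $\mu$. Note also that $\norm{f_*\mu}\ge\norm\mu-2\coll_f(\mu)$.

\subsection{General properties}

\begin{definition}
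A finite list $H$ of maps on $\Omega$ is \emph{$(K,\eta)$-lossless} if $\EE_{h\in H}|h(S)|\ge(1-\eta)|S|$ for every $S\subseteq\Omega$ with $|S|\le K$.
\end{definition}

\begin{lemma}\label{rip1}
Let $H$ be $(K,\eta)$-lossless with $\eta\le1/4$, and let $\mu$ be $K$-sparse. Then:
\begin{itemize}
\item[(i)] $\EE_h\coll_h(\mu)\le\eta\norm\mu$;
\item[(ii)] $\norm\mu\le2\,\EE_h\norm{h_*\mu}$;
\item[(iii)] $\sigma_{2k}(\mu)\le2\,\EE_h\sigma_k(h_*\mu)$ for every integer $k\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $S_t=\{x:|\mu(x)|>t\}$. Then $\coll_h(\mu)=\int_0^\infty(|S_t|-|h(S_t)|)\,dt$, which proves (i). Part (ii) follows, and it is the case $k=0$ of (iii).

For $k\ge1$ we may assume that $\mu$ has more than $2k$ nonzero entries. Let $t$ be the $2k$-th largest magnitude, and let $w=\min(|\mu|,t)$. Then $\norm w=2kt+\sigma_{2k}(\mu)$. Every fiber $F$ of $h$ satisfies
\[
\min\Big(\Big|\sum_F\mu\Big|,\ t\Big)\ \ge\ 2\max_Fw-\sum_Fw .
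\]
Indeed, the right side is nonpositive if two entries in $F$ have magnitude at least $t$. Otherwise the inequality follows from the triangle inequality. Summing over the fibers gives $kt+\sigma_k(h_*\mu)\ge\norm w-2\coll_h(w)$. By (i), the right side has expectation at least $\norm w/2=kt+\sigma_{2k}(\mu)/2$.
\end{proof}

Composing two lossless families with independent choices adds their errors. Applying one map to many coordinates costs only a logarithm.

\begin{lemma}\label{coordinatewise}
If $H$ is $(K,\eta)$-lossless on $\Omega$, then its coordinatewise action on $\Omega^b$ is $(K,2\eta\log_2K)$-lossless, for every $b$.
\end{lemma}

\begin{proof}
Arrange $S\subseteq\Omega^b$, with $|S|\le K$, in a prefix tree. List the children of a node as $u_1,u_2,\dots\in\Omega$, so that their numbers of descendants in $S$ satisfy $w_1\ge w_2\ge\cdots$. Say that $h$ \emph{hides} $u_i$ if $h(u_i)=h(u_j)$ for some $j<i$. The elements of $S$ whose paths contain no hidden child have distinct images.

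The expected number of hidden children among the first $i$ is zero for $i=1$ and at most $\eta i$ in general. Hence it is at most $2\eta(i-1)$. Summation by parts bounds the expected total weight of the hidden children by $2\eta\sum_{i\ge2}w_i$. Moving to a child other than the first at least halves the number of descendants. So, when we sum over all nodes, each element of $S$ is counted at most $\log_2K$ times.
\end{proof}

The following is a version of the theorem of Kalev and Ta-Shma~\cite{KT22}. It is proved in the appendix.

\begin{lemma}\label{kt}
Let $p$ be a prime, and let $\ell,D,h$ be positive integers with $\Delta=(\ell+1)hD<p$. On the polynomials of degree less than $D$ in $\FF_p[Y]$, the maps
\[
f\longmapsto f\bmod(Y-y)^\ell,\qquad y\in\FF_p,
\]
form a $(K,\Delta/p)$-lossless family whenever $pK<h^{\ell+1}$.
\end{lemma}

\subsection{Hashing by inner products}\label{params}

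The following parameters stay fixed until the end of Section~\ref{basic}. Let $C$ be a constant, let $n$ be large enough in terms of $C$, and let $K$ be an integer with $n\le K\le n^C$. All constants hidden in $O(\cdot)$ are absolute. Set
\[
L=\lceil\log_2n\rceil,\qquad \eta=L^{-3},
\]
and choose a prime $p\in[L^{20},2L^{20}]$. Let $\ell$ be the least integer with $L^{10(\ell+1)}>12Kp$. For large $n$ we have $1\le\ell<L$ and $p^\ell\le(12Kp)^{2.1}\le K^3$.

Let $\PP_i$ be the set of polynomials in $\FF_p[Y]$ of degree less than $i\ell$. Thus $\PP_i\PP_j\subseteq\PP_{i+j}$. We write $\ip uv$ for the sum of the entrywise products of two arrays of polynomials.

\begin{proposition}\label{hash}
For each $a\le2n$ one can construct in polynomial time a list $H_a$ of at most $a^{21}p$ vectors in $\PP_1^a$ with the following property. For every $b$, the maps $X\mapsto r^TX$ with $r\in H_a$ are $(12K,\eta)$-lossless on $\PP_3^{a\times b}$.
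\end{proposition}

\begin{proof}
Apply Lemma~\ref{kt} with $D=L^3$ and $h=L^{10}$. The error is at most $L^{-6}$. By Lemma~\ref{coordinatewise}, every coordinatewise version of this family is $(12K,L^{-4})$-lossless.

While $a>L$, shorten the columns as follows. Pad a vector of $\FF_p^a$ with zeros and cut it into blocks of length $D$. Read each block as a polynomial and reduce it modulo $(Y-y)^\ell$. This operation is a matrix over $\FF_p$ with $\lceil a/D\rceil\ell$ rows. That number is at most $a/L$ if $a>D$, and at most $L$ otherwise. Left multiplication of $X$ by this matrix acts separately on each block, each column and each power of $Y$. It is therefore a coordinatewise version of our family, and it keeps the entries in $\PP_3$. At most $\log_La$ such steps are needed.

Once $a\le L$, take $r_i=Y^{3\ell(i-1)}\bmod(Y-y)^\ell$. A column $x\in\PP_3^a$ is determined by the polynomial $F=\sum_ix_iY^{3\ell(i-1)}$, which has degree less than $D$. Since $r^Tx\equiv F$ modulo $(Y-y)^\ell$, this last step is also $(12K,L^{-4})$-lossless.

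Use an independent $y$ at every step. The composite map is given by a vector in $\PP_1^a$. There are at most $p^{1+\log_La}\le a^{21}p$ choices, and the total error is at most $(1+\log_La)L^{-4}\le\eta$.
\end{proof}

By transposition, the same property holds for right multiplication.

\section{Gluing Rows and Columns}\label{gluing}

Let $a\le2n$ and $b<3L$. We want to find a measure on $V=\PP_1^{a\times b}$ from two kinds of data.
\begin{itemize}
\item For each $r\in H_a$ we are given a measure $\alpha_r$ on $\PP_2^{1\times b}$, meant to describe $r^TX$.
\item A \emph{selector} is a $b\times2$ matrix $B=(c,e_i)$, where $c\in H_b$ and $e_i$ is a standard basis vector. For each selector we are given a measure $\beta_B$ on $\PP_2^a\times\PP_1^a$. It is meant to describe $XB$, that is, a hash of the columns of $X$ together with column $i$.
\end{itemize}
We write $r_*$ for the image under left multiplication by $r^T$. We write $B_*$ and $c_*$ for the images under right multiplication. Left and right multiplications commute. The data have \emph{discrepancy} at most $\xi$ if
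\[
\norm{r_*\beta_B-B_*\alpha_r}\le\xi\qquad\text{for all $r$ and $B$.}
\]

\begin{lemma}\label{onestep}
Assume that all $\alpha_r$ and $\beta_B$ are $6K$-sparse, with discrepancy at most $\xi$. Let $M=\EE_r\norm{\alpha_r}$. There is a $6K$-sparse measure $\nu$ on $V$ such that
\[
\EE_r\norm{\alpha_r-r_*\nu}=O\big(b(\eta M+\xi)\big).
\]
\end{lemma}

\begin{proof}
Put $\zeta=\eta M+\xi$. By Lemma~\ref{rip1}(i) we can fix $c\in H_b$ such that $\EE_r\coll_c(\alpha_r)\le\eta M$. Write $B_i=(c,e_i)$ and $\beta_i=\beta_{B_i}$. Let $\pi$ denote projection on the first column, and let $\gamma=\pi_*\beta_1$.

For all $i$ and $r$, the measure $r_*\pi_*\beta_i$ is within $\xi$ of $c_*\alpha_r$. Lemma~\ref{rip1}(ii) therefore gives $\norm{\pi_*\beta_i-\gamma}\le4\xi$. It also gives $\norm{\beta_i}\le2(M+\xi)$, and hence the same bound for $\norm\gamma$. By Lemma~\ref{rip1}(i),
\begin{equation}\label{colls}
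\EE_r\coll_c(\alpha_r),\quad\EE_r\coll_r(\beta_i),\quad\EE_r\coll_r(\gamma)\quad\text{are all }O(\zeta).
\end{equation}

\emph{The hash nearly determines each column.} Fix $i$ and $r$, and let $\beta'=\beta_i^{\,r}$. Multiplication by $r^T$ is injective on the support of $\beta'$. Points with equal first columns have images with equal first columns. Hence
\[
\coll_\pi(\beta')\le\coll_\pi(r_*\beta')\le\coll_\pi\big((B_i)_*\alpha_r\big)+\xi+\coll_r(\beta_i).
\]
Moreover $\coll_\pi((B_i)_*\alpha_r)\le\coll_c(\alpha_r)$, because $\pi$ is injective on the support of $(B_i)_*\alpha_r^{\,c}$. We also have $\coll_\pi(\beta_i)\le\coll_\pi(\beta')+\coll_r(\beta_i)$. Averaging over $r$ yields $\coll_\pi(\beta_i)=O(\zeta)$. The measure $\beta_i^{\,\pi}$ lives on the graph of a function $\psi_i:\PP_2^a\to\PP_1^a$, so
\begin{equation}\label{psi}
\norm{\beta_i-(\id,\psi_i)_*\gamma}\le2\coll_\pi(\beta_i)+4\xi=O(\zeta).
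\end{equation}
Let $X(u)\in V$ be the matrix with columns $\psi_1(u),\dots,\psi_b(u)$. We take $\nu=X_*\gamma$.

\emph{The rows are correct.} Choose $\phi_r:\PP_3\to\PP_2^{1\times b}$ such that $\phi_r(vc)=v$ for all $v$ in the support of $\alpha_r^{\,c}$. Let $\phi_{r,i}$ be its $i$-th coordinate. Since $c_*\alpha_r^{\,c}$ is within $\coll_c(\alpha_r)+\xi$ of $r_*\gamma$, both
\begin{equation}\label{phi}
\norm{\alpha_r-(\phi_r)_*r_*\gamma}\qquad\text{and}\qquad\norm{(B_i)_*\alpha_r-(\id,\phi_{r,i})_*r_*\gamma}
\end{equation}
are at most $2\coll_c(\alpha_r)+\xi$. Now compare the images of $\gamma$ under the two maps
\[
u\mapsto\big(r^Tu,\ r^T\psi_i(u)\big),\qquad u\mapsto\big(r^Tu,\ \phi_{r,i}(r^Tu)\big).
\]
The first image is close to $r_*\beta_i$ by~\eqref{psi}, and the second is close to $(B_i)_*\alpha_r$ by~\eqref{phi}. Their distance is thus $O(\zeta)$ on average over $r$.

Let $D_{r,i}$ be the set on which the two maps differ. If $\gamma$ is replaced by $\gamma^r$, distinct points of the support have distinct values of $r^Tu$. The distance between the two images is then exactly $2\norm{\gamma^r|_{D_{r,i}}}$. Together with~\eqref{colls}, this gives $\EE_r\norm{\gamma|_{D_{r,i}}}=O(\zeta)$.

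Outside $\bigcup_iD_{r,i}$ we have $r^TX(u)=\phi_r(r^Tu)$. By~\eqref{phi},
\[
\norm{\alpha_r-r_*\nu}\le2\coll_c(\alpha_r)+\xi+2\sum_{i=1}^b\norm{\gamma|_{D_{r,i}}},
\]
and the right side has expectation $O(b\zeta)$.
\end{proof}

The next step removes the term $\eta M$. This is needed because $\eta$ is only inverse polylogarithmic.

\begin{proposition}\label{glue}
Assume that all $\alpha_r$ and $\beta_B$ are $2K$-sparse, with discrepancy at most $\xi$. There is a $4K$-sparse measure $\nu$ on $V$ such that $\norm{\beta_B-B_*\nu}=O(b\xi)$ for every selector $B$.
\end{proposition}

\begin{proof}
Let $\nu$ minimize $M(\nu)=\EE_r\norm{\alpha_r-r_*\nu}$ among $4K$-sparse measures. The minimum exists because $M(\nu)\to\infty$ as $\norm\nu\to\infty$, by Lemma~\ref{rip1}(ii). The measures $\alpha_r-r_*\nu$ and $\beta_B-B_*\nu$ are $6K$-sparse and still have discrepancy at most $\xi$. Lemma~\ref{onestep} provides a $6K$-sparse $\nu'$ with
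\[
M':=M(\nu+\nu')=O\big(b(\eta M(\nu)+\xi)\big).
\]
Each $\alpha_r$ is $2K$-sparse, so Lemma~\ref{rip1}(iii) gives $\sigma_{4K}(\nu+\nu')\le2M'$. Keeping the $4K$ largest entries of $\nu+\nu'$ produces a competitor of value at most $3M'$. Hence $M(\nu)\le3M'$. As $b\eta\le3L^{-2}$ tends to zero, we obtain $M(\nu)=O(b\xi)$. Finally, by Lemma~\ref{rip1}(ii),
\[
\norm{\beta_B-B_*\nu}\le2\,\EE_r\norm{r_*\beta_B-B_*r_*\nu}\le2\big(\xi+M(\nu)\big).\qedhere
\]
\end{proof}

\section{From Local Views to a Global Measure}\label{local}

\begin{definition}
A \emph{system} on a finite set $V$ consists of a finite family of \emph{views} $\pi_t:V\to\Lambda_t$ and a list of \emph{links}. A link is a triple $(t,t',g)$ with $t\ne t'$ and $g:\Lambda_t\to\Lambda_{t'}$, such that $\pi_{t'}=g\circ\pi_t$.

A \emph{filling} $x$ assigns to each view a measure $x_t$ on $\Lambda_t$, called its \emph{table}. The \emph{defect} of $x$ is the maximum of $\norm{g_*x_t-x_{t'}}$ over all links.
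\end{definition}

The images of one measure on $V$ always form a filling with defect zero. We construct systems for which a stable converse holds when the tables are sparse.

A \emph{form} on $\PP_1^d$ is a map $X\mapsto\ip cX$ with $c\in\PP_3^d$. Its values lie in $\PP_4$. Writing $w=w^0+Y^\ell w^1$ identifies $\PP_2$ with $\PP_1^2$. Under this identification, an inner product on $\PP_2^d$ with coefficients in $\PP_2$ is a form on $\PP_1^{2d}$. The same holds if only some of the entries are split. This splitting keeps the degrees bounded throughout the recursion.

\begin{theorem}\label{global}
Let $d\le2n$ have no prime factor other than $2$ and $3$, and let $\mathcal F$ be a list of forms on $V=\PP_1^d$. In time polynomial in $n$ and $|\mathcal F|$, one can construct a system on $V$ with the following properties.
\begin{itemize}
\item[(i)] Its views include the forms of $\mathcal F$. There are at most $n^{O(1)}(|\mathcal F|+1)$ views, and $|\Lambda_t|\le K^{O(1)}$ for each of them.
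\item[(ii)] Let $x$ be a filling with defect at most $\xi$ whose tables are all $K$-sparse. Then there is a $2K$-sparse measure $\nu$ on $V$ such that $\norm{x_t-(\pi_t)_*\nu}\le n^4\xi$ for every $t$.
\end{itemize}
\end{theorem}

\subsection{The construction}

Let $\mathcal F^+$ consist of $\mathcal F$ and the forms $\ip hX$ for $h\in H_d$. Every member of $\mathcal F^+$ is a view. If $d\le2000$, add the identity of $V$ as a view, link it to all these forms, and stop.

Otherwise choose a divisor $b$ of $d$, with
\[
6\le b<18\quad\text{if }d\le L^3,\qquad L\le b<3L\quad\text{if }d>L^3.
\]
Such a divisor is found by multiplying prime factors of $d$ one at a time. Put $a=d/b$ and regard $X\in V$ as an $a\times b$ matrix.

\emph{Splitting the forms.} For $f=\ip c\cdot\in\mathcal F^+$, write $c=c^0+Y^\ell c^1+Y^{2\ell}c^2$ with $c^j\in\PP_1^{a\times b}$. Add the view
\[
f^\sharp(X)=\big(\ip{c^0}X,\ip{c^1}X,\ip{c^2}X\big)\in\PP_2^3,
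\]
and link it to $f$. Let $A_f\in\PP_1^{3b\times a}$ be the matrix obtained by stacking the transposes of $c^0,c^1,c^2$. Then $f^\sharp(X)$ is the triple of traces of the three $b\times b$ blocks of $A_fX$.

\emph{Pieces.} A \emph{row matrix} is either $r^T$ with $r\in H_a$, or $A_f$ with $f\in\mathcal F^+$. Let $k_A\in\{1,3b\}$ be the number of rows of a row matrix $A$. We use two kinds of pieces:
\begin{itemize}
\item for each row matrix $A$, the map $X\mapsto AX$ into $\PP_2^{k_A\times b}\cong\PP_1^{2k_Ab}$;
\item for each selector $B$, the map $X\mapsto XB$ into $\PP_2^a\times\PP_1^a\cong\PP_1^{3a}$.
\end{itemize}
On the target space of each piece we build a system recursively, with the prescribed forms listed below. Its views are then composed with the map that defines the piece, and its links are kept.

\emph{Cross links.} For all $A$, $B$ and $u\in H_{2k_A}$, prescribe the form $Z\mapsto\ip u{ZB}$ on piece $A$ and the form $Z\mapsto\ip u{AZ}$ on piece $B$. Their coefficients lie in $\PP_2$, so they are forms after splitting. On $V$ both equal $\ip u{AXB}$, and we link them by the identity.

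\emph{Trace links.} For $f\in\mathcal F^+$ and $z\in H_3$, prescribe on piece $A_f$ the inner product of $z$ with the triple of traces. Link $f^\sharp$ to this form by the map $\ip z\cdot$.

\subsection{Proof of Theorem~\ref{global}}

\begin{proof}
\emph{Height.} The dimensions of the pieces again have only $2$ and $3$ as prime factors. When $d>L^3$, each piece has dimension at most $3d/L$ or at most $54L^2\le L^3$. When $d\le L^3$, each piece has dimension at most $d/2$ or at most $2000$. The recursion therefore has height
\[
T\le\frac{\log(2n)}{\log(L/3)}+O(\log L)\le\frac{2\log n}{\log L}.
\]

\emph{Size.} Let $M=|\mathcal F|+d^{21}p$. We show by induction that a system of height at most $T$ has at most $G_TM$ views, where $G_T=2p^{8T}$. This is clear for $T=0$.

There are at most $2M$ row matrices and at most $p^4$ selectors. The lists $H_{2k_A}$ and $H_3$ have at most $p^3$ members. A row piece receives at most $2p^7$ forms and has dimension at most $54L^2$, so its own value of $M$ is at most $3p^7$. A selector piece receives at most $2Mp^3$ forms, so its own value of $M$ is at most $3Mp^3$. Including the views $f$ and $f^\sharp$, the total is at most
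\[
2M\cdot3p^7G_{T-1}+p^4\cdot3Mp^3G_{T-1}+2M\le G_TM.
\]
Since $p\le L^{21}$, we have $G_T\le2n^{336}$. Each $\Lambda_t$ has at most $p^{2000\ell}\le K^{6000}$ elements. This proves (i) and the bound on the running time.

\emph{Reconstruction.} We prove (ii) by induction, with $L^{2T}\le n^4$ in place of $n^4$. If $T=0$, take for $\nu$ the table of the identity view.

Otherwise put $\xi'=L^{2(T-1)}\xi$. The induction hypothesis gives $2K$-sparse measures $\alpha_A$ and $\beta_B$ on the target spaces of the pieces. Their images are within $\xi'$ of all tables of the respective pieces. By the cross links, the image of $B_*\alpha_A-A_*\beta_B$ under $\ip u\cdot$ has norm at most $3\xi'$ for every $u\in H_{2k_A}$. Lemma~\ref{rip1}(ii) gives
\begin{equation}\label{cross}
\norm{B_*\alpha_A-A_*\beta_B}\le6\xi'\qquad\text{for all $A$ and $B$.}
\end{equation}

Apply Proposition~\ref{glue}, using the row matrices $r^T$. We obtain a $4K$-sparse $\nu$ on $V$ with $\norm{\beta_B-B_*\nu}=O(b\xi')$ for all $B$. For any row matrix $A$, inequality~\eqref{cross} then gives
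\[
\norm{B_*(\alpha_A-A_*\nu)}=O(b\xi').
\]
Keeping the first column, we see that $\norm{c_*(\alpha_A-A_*\nu)}=O(b\xi')$ for all $c\in H_b$. Hence $\norm{\alpha_A-A_*\nu}=O(b\xi')$ by Lemma~\ref{rip1}(ii). So every table in every piece is within $O(b\xi')$ of the corresponding image of $\nu$.

The trace links and Lemma~\ref{rip1}(ii) extend this bound to the tables of the views $f^\sharp$. The links from $f^\sharp$ to $f$ extend it to $\mathcal F^+$.

It remains to reduce the support. The tables of the forms $\ip h\cdot$, $h\in H_d$, are $K$-sparse. By Lemma~\ref{rip1}(iii), $\sigma_{2K}(\nu)=O(b\xi')$. Replace $\nu$ by its $2K$ largest entries. All errors remain $O(b\xi')$, which is at most $L^2\xi'$ for large $n$.
\end{proof}

\section{Satisfiability and Sparse Vectors}\label{sat}

We first obtain a gap that is an arbitrarily large power of the size of the formula. We then bring it close to the ambient dimension.

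\subsection{The basic reduction}\label{basic}

\begin{proposition}\label{base}
There are absolute positive integers $c_0,c_1$ such that the following holds for every constant $C$ and all large $n$. Given a 3CNF formula with at most $n$ variables and at most $n$ clauses, and an integer $K\in[n,n^C]$, one can construct in polynomial time a rational subspace $U\subseteq\RR^\Omega$ with $|\Omega|\le K^{c_1}$ such that:
\begin{itemize}
\item[(i)] if the formula is satisfiable, $U$ contains a nonzero $0/1$ vector with at most $n^{c_0}$ ones;
\item[(ii)] if it is unsatisfiable, $\norm v\le n^{c_0}\sigma_K(v)$ for every $v\in U$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $d\in[n,2n]$ be a power of two, and let the first coordinates of $X\in V=\PP_1^d$ stand for the variables. For each clause, on variables $i,j,k$, and each $h\in H_d$, define the \emph{clause view}
\[
\pi(X)=\big(\ip hX,X_i,X_j,X_k\big)\in\PP_2\times\PP_1^3 .
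\]
Call a value of this view \emph{forbidden} unless its last three entries are a $0/1$ triple satisfying the clause. For $z\in H_4$, the map $\ip z{\pi(X)}$ is a form. Apply Theorem~\ref{global} to the list of all these forms. Then add the clause views, and link each of them to its forms.

The resulting system has $s=n^{O(1)}$ views. Let $\Omega$ be the disjoint union of the sets $\Lambda_t$, with the forbidden values removed. Let $U$ be the space of fillings that have defect zero and vanish on forbidden values. A satisfying assignment $X$ gives a member of $U$ with a single $1$ in each table, at $\pi_t(X)$. This proves (i).

Suppose that the formula is unsatisfiable. Let $v\in U$ and $\xi=\sigma_K(v)$, and let $x$ consist of the $K$ largest entries of $v$. Then $x$ has defect at most $\xi$. Theorem~\ref{global} gives a $2K$-sparse measure $\nu$ whose images are within $n^4\xi$ of the tables of $x$, apart possibly from the clause views. By the links of the clause views and Lemma~\ref{rip1}(ii), their tables are within $4n^4\xi$ of the images of $\nu$.

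Fix a clause. For a triple $\omega\in\PP_1^3$, let $\nu_\omega$ be the part of $\nu$ on which $(X_i,X_j,X_k)=\omega$. Since $x$ vanishes on forbidden values,
\[
\sum_{\omega\text{ forbidden}}\norm{\ip h\cdot_*\nu_\omega}\le4n^4\xi\qquad\text{for every }h\in H_d.
\]
Lemma~\ref{rip1}(ii) gives $\sum_{\omega\text{ forbidden}}\norm{\nu_\omega}\le8n^4\xi$. Every $X\in V$ has a forbidden triple in some clause, so $\norm\nu\le8n^5\xi$. Each table of $x$ therefore has norm at most $12n^5\xi$. Thus $\norm v\le(12sn^5+1)\xi$, which proves (ii).
\end{proof}

\subsection{Amplifying the gap}

\begin{theorem}\label{subspace}
For every $\eps\in(0,1)$ there is a deterministic polynomial-time algorithm that maps a 3CNF formula to a rational basis of a subspace $W\subseteq\RR^N$, with $N$ at least the size of the formula, such that:
\begin{itemize}
\item[(i)] if the formula is satisfiable, $W$ contains a nonzero $N^\eps$-sparse vector;
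\item[(ii)] if it is unsatisfiable, $\norm x\le N^{\eps}\sigma_{N^{1-\eps}}(x)$ for every $x\in W$.
\end{itemize}
\end{theorem}

An ordinary tensor power of $U$ would not improve the exponent. Instead we hash the coordinates of $U$ to several resolutions, and keep only those parts of a tensor power whose total resolution is bounded. The point is that each vector is nearly dense at one of these resolutions.

Let $n$ be a sufficiently large bound on the size of the formula, and let $q\in[n,2n]$ be prime. Set
\[
\kappa=\lceil7/\eps\rceil,\quad J=c_1\kappa,\quad R=J\kappa,\quad g=J+c_0+1,\quad\theta=q^g.
\]
Then $\theta\ge3(J+1)q^Jn^{c_0}$. Apply Proposition~\ref{base} with $K=\theta^\kappa$, so that $|\Omega|\le\theta^J$.

For $0\le j\le J$, let $\Gamma_j$ be the set of pairs $(\mathbf y,f)$, where $\mathbf y\in\FF_q^{J-j}$ and $f\in\FF_q[Y]$ has degree less than $gj$. We have $\theta^j\le|\Gamma_j|\le q^J\theta^j$. Identify $\Omega$ with a subset of $\Gamma_J$. For $j\ge1$, define $P_j:\RR^{\Gamma_j}\to\RR^{\Gamma_{j-1}}$ by
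\[
P_jz=\sum_{y\in\FF_q}(h_y)_*z,\qquad h_y(\mathbf y,f)=\big((\mathbf y,y),\ f\bmod(Y-y)^{g(j-1)}\big).
\]
The $q$ terms of this sum have disjoint supports. For $v\in U$, put $v_J=v$ and $v_{j-1}=P_jv_j$.

\begin{lemma}\label{tower}
For $1\le j\le J$, every $z\in\RR^{\Gamma_j}$ and every integer $k\ge0$,
\begin{equation}\label{step}
\sigma_{2k}(z)\le3\sigma_{\theta^{j-2}}(z)+\sigma_k(P_jz).
\end{equation}
If the formula is unsatisfiable, then for every $v\in U$ and every $0\le i\le J$,
\begin{equation}\label{some}
\norm{v_i}\le\theta\sum_{j=\kappa}^J\sigma_{\theta^{j-2}}(v_j).
\end{equation}
\end{lemma}

\begin{proof}
Inequality~\eqref{step} is trivial for $j=1$. For $j\ge2$, use Lemma~\ref{kt} over $\FF_q$, with $\ell=g(j-1)$, $D=gj$ and $h=\lfloor q/(4(\ell+1)D)\rfloor$. For large $n$ we have $h^{\ell+1}>q\theta^{j-2}$. Treating each $\mathbf y$ separately, we see that the maps $h_y$ are $(\theta^{j-2},1/4)$-lossless.

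Let $z'$ consist of the $\theta^{j-2}$ largest entries of $z$. By Lemma~\ref{rip1}(iii),
\[
\sigma_{2k}(z)\le\norm{z-z'}+2\,\EE_y\sigma_k\big((h_y)_*z'\big)\le3\norm{z-z'}+\frac2q\,\sigma_k(P_jz).
\]
This proves~\eqref{step}.

Now apply~\eqref{step} for $j=\kappa+1,\dots,J$, starting from $k=\theta^{\kappa-2}$ and doubling $k$ each time. Since $2^J\theta^{\kappa-2}\le K$, we get $\sigma_K(v)\le3\sum_{j=\kappa}^J\sigma_{\theta^{j-2}}(v_j)$. Combine this with Proposition~\ref{base}(ii) and $\norm{v_i}\le q^J\norm v$ to obtain~\eqref{some}.
\end{proof}

In a tensor, a \emph{line} along an axis is obtained by fixing the coordinates on all other axes. We need a product version of~\eqref{step}.

\begin{lemma}\label{product}
Let $Z$ be a measure on $\Gamma_{j_1}\times\dots\times\Gamma_{j_t}$. Let $Z_i$ be the result of applying $P_{j_i}$ along axis $i$, with $Z_i=0$ if $j_i=0$. Then
\[
\norm Z\le3^t\Big(\sigma_k(Z)+\sum_{i=1}^t\norm{Z_i}\Big),\qquad k=\prod_{i=1}^t\theta^{j_i-2}.
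\]
\end{lemma}

\begin{proof}
For one axis, \eqref{step} with $k=0$ gives $\norm Z\le3\sigma_{\theta^{j_1-2}}(Z)+\norm{Z_1}$. This also holds trivially when $j_1=0$.

For $t>1$, let $S$ be a set attaining $\sigma_k(Z)$. Consider the lines along axis $1$ that contain at most $\theta^{j_1-2}$ points of $S$. By the one-axis inequality, their total norm is at most $3\sigma_k(Z)+\norm{Z_1}$. At most $\prod_{i\ge2}\theta^{j_i-2}$ other lines remain. Apply the induction hypothesis to each slice with a fixed first coordinate, deleting the positions of these remaining lines. Summing over the slices gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{subspace}]
Call $\bj=(j_1,\dots,j_J)\in\{0,\dots,J\}^J$ \emph{admissible} if $|\bj|=\sum_ij_i\le R$. For $X\in U^{\otimes J}$, the block $X_\bj$ is obtained by applying the map $v\mapsto v_{j_i}$ along axis $i$, for every $i$. Let
\[
W=\big\{(X_\bj)_{\bj\text{ admissible}}\ :\ X\in U^{\otimes J}\big\}.
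\]
Since $J$ is constant, a basis of $W$ can be computed in polynomial time. The tuple $(\kappa,\dots,\kappa)$ is admissible, so the number $N$ of coordinates satisfies
\[
\theta^R\le N\le(J+1)^Jq^{J^2}\theta^R\le\theta^{R+J}.
\]
By the choice of $\kappa$, we have $N^\eps\ge\theta^{7J}$ and $N^{1-\eps}\le\theta^{R-6J}$.

If the formula is satisfiable, take $X=v^{\otimes J}$ with $v$ from Proposition~\ref{base}(i). All blocks are nonnegative and nonzero. Their total support has size at most $((J+1)q^Jn^{c_0})^J\le\theta^J$. This proves (i).

Now suppose that the formula is unsatisfiable. Let $x=(X_\bj)\in W$ and $\xi=\sigma_{\theta^{R-6J}}(x)$. Call axis $i$ \emph{low} for $\bj$ if $j_i<\kappa$. We claim that, if $\bj$ is admissible and has $w$ low axes, there is a set $S_\bj$ of positions in the block such that
\begin{equation}\label{claim}
|S_\bj|\le\theta^{|\bj|-5J+3w},\qquad X_\bj\text{ has norm at most }\theta^{2w}\xi\text{ outside }S_\bj.
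\end{equation}

We argue by induction on $w$. If $|\bj|>R-J$, the claim follows from the definition of $\xi$. This covers $w=0$, where $|\bj|=R$.

Otherwise choose a low axis $i$. For $\kappa\le j\le J$, let $\bj[j]$ be obtained from $\bj$ by replacing $j_i$ with $j$. These tuples are admissible and have $w-1$ low axes. Fix a position on the other axes. The lines along axis $i$ at this position, in $X_\bj$ and in the blocks $X_{\bj[j]}$, are $v_{j_i}$ and $v_j$ for one and the same $v\in U$. Call the position \emph{bad} if, for some $j$, its line in $X_{\bj[j]}$ contains more than $\theta^{j-2}$ points of $S_{\bj[j]}$.

There are at most $J\theta^{|\bj|-j_i+2-5J+3(w-1)}$ bad positions. Let $S_\bj$ be the union of their lines in $X_\bj$. Each line has at most $q^J\theta^{j_i}$ points, so $S_\bj$ has the required size. Apply~\eqref{some} at all other positions and sum. The norm of $X_\bj$ outside $S_\bj$ is at most $\theta J\theta^{2(w-1)}\xi\le\theta^{2w}\xi$. This proves~\eqref{claim}.

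Since $w\le J$, every admissible block satisfies $\sigma_k(X_\bj)\le\theta^{2J}\xi$ with $k=\theta^{|\bj|-2J}$. Lemma~\ref{product} gives
\[
\norm{X_\bj}\le3^J\Big(\theta^{2J}\xi+\sum_{i:\,j_i\ge1}\norm{X_{\bj-e_i}}\Big).
\]
By induction on $|\bj|$, we obtain $\norm{X_\bj}\le(3^J(J+1))^{|\bj|+1}\theta^{2J}\xi$. Both $|\bj|$ and the number of blocks are bounded in terms of $\eps$. For large $n$ it follows that
\[
\norm x\le\theta^{3J}\xi\le N^\eps\sigma_{N^{1-\eps}}(x).\qedhere
\]
\end{proof}

\section{Sparse Vectors and the Restricted Isometry Property}\label{sec:square}

\begin{theorem}\label{square}
Fix rational constants $\delta,\eps\in(0,1)$. There is a deterministic polynomial-time reduction from 3SAT to $N\times N$ rational matrices $\Phi$, with entries of $O(\log N)$ bits, such that:
\begin{itemize}
\item[(i)] if the formula is satisfiable, $\Phi$ does not satisfy the RIP of order $N^\eps$ with parameter $\delta+N^{-1-\eps}$;
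\item[(ii)] if it is unsatisfiable, $\Phi$ satisfies the RIP of order $N^{1-\eps}$ with parameter $\delta$.
\end{itemize}
Consequently, unless $\mathsf P=\mathsf{NP}$, the largest order at which a matrix satisfies the RIP with parameter $\delta$ cannot be approximated in polynomial time within $N^{1-\eps}$, for any $\eps>0$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{subspace} with $\eps'=\eps/3$. By padding the formula we may assume that $N$ is large. Let $\Pi$ be the orthogonal projection on $W^\perp$. It is rational and computable in polynomial time. Set $\gamma=\delta N^{-1-2\eps'}/8$, so that $\gamma\ge N^{-1-\eps}$. Choose a rational $\rho>0$ with
\[
1-\delta-3\gamma\le\rho^2\le1-\delta-2\gamma,
\]
and let $\Phi_0=\Pi+\rho(I-\Pi)$. For every $x$,
\[
\norm{\Phi_0x}_2^2=\rho^2\norm x_2^2+(1-\rho^2)\norm{\Pi x}_2^2\le\norm x_2^2 .
\]

In the satisfiable case, some nonzero $N^\eps$-sparse vector $x$ lies in $W$. It satisfies $\norm{\Phi_0x}_2^2\le(1-\delta-2\gamma)\norm x_2^2$.

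In the unsatisfiable case, let $x$ be $N^{1-\eps}$-sparse and put $v=x-\Pi x\in W$. Outside the support of $x$, the vector $v$ equals $-\Pi x$. Therefore
\[
\norm v_2\le\norm v\le N^{\eps'}\norm{\Pi x}\le N^{1/2+\eps'}\norm{\Pi x}_2 .
\]
Hence $\norm x_2^2=\norm v_2^2+\norm{\Pi x}_2^2\le2N^{1+2\eps'}\norm{\Pi x}_2^2$. Since $1-\rho^2\ge\delta$, we obtain
\[
\norm{\Phi_0x}_2^2\ge(\rho^2+4\gamma)\norm x_2^2\ge(1-\delta+\gamma)\norm x_2^2 .
\]

Finally, obtain $\Phi$ by rounding the entries of $\Phi_0$ to multiples of $N^{-4}$. The perturbation has operator norm at most $N^{-3}$. It changes $\norm{\Phi_0x}_2^2$ by at most $3N^{-3}\norm x_2^2$, which is less than $\gamma\norm x_2^2$. Both assertions follow. They give a gap of about $N^{1-2\eps}$ in the order, and $\eps$ is arbitrary.
\end{proof}

One may also ask directly which sparse signals a matrix $A$ can recover. For $0\le\tau<1$, \emph{$\ell_\tau$ minimization} decodes $Ax$ by minimizing $\sum_i|x'_i|^\tau$ subject to $Ax'=Ax$, with the convention $0^0=0$. Its \emph{recovery order} is the largest $k$ such that every $k$-sparse $x$ is the unique minimizer.

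\begin{corollary}\label{ltau}
For all fixed $\tau\in[0,1)$ and $\eps>0$, it is NP-hard to approximate within $N^{1-\eps}$ either the spark or the $\ell_\tau$ recovery order of a rational matrix with $N$ columns.
\end{corollary}

\begin{proof}
Take a matrix whose kernel is the space $W$ of Theorem~\ref{subspace}, constructed with a small constant $\eps'$. The assertion about the spark is immediate. In the satisfiable case, a nonzero $N^{\eps'}$-sparse vector has the same image as $0$, so it is not recovered.

Consider the unsatisfiable case. Let $v\in W$ with $\norm v=1$, and let $k_0=\lfloor N^{1-\eps'}\rfloor$. The entries of $v$ other than the $k_0$ largest have magnitude at most $1/k_0$ and total norm at least $N^{-\eps'}$. They contribute at least $k_0^{1-\tau}N^{-\eps'}$ to $\sum_i|v_i|^\tau$. The $k$ largest entries contribute at most $k^{1-\tau}$. Thus, for $k<k_0N^{-\eps'/(1-\tau)}$,
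\[
\sum_{i\in S}|v_i|^\tau<\sum_{i\notin S}|v_i|^\tau\qquad\text{whenever }|S|\le k.
\]
This is the null space condition of~\cite{GN03}, and it is invariant under scaling of $v$. By subadditivity of $|\cdot|^\tau$, it implies that adding any nonzero kernel vector to a $k$-sparse vector increases the objective. Taking $\eps'$ small enough proves the result.
\end{proof}

\section{Hardness for Rectangular Matrices}\label{sec:rect}

Sensing matrices usually have many more columns than rows. We pass to this format by the block-diagonal construction of~\cite{KZ11}. It requires the following standard fact~\cite{Ver12}. There are absolute constants $C_1,C_2>0$ such that an $m'\times N'$ matrix with independent uniform entries $\pm1/\sqrt{m'}$ satisfies the RIP of order $k$ with parameter $\delta$, with probability at least $1-2\exp(-C_2\delta^2m')$, provided that $m'\ge C_1\delta^{-2}k\log(eN'/k)$.

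\begin{theorem}\label{rect}
Fix rational constants $\delta,\eps\in(0,1)$ and $C>1$. Unless $\mathsf{NP}=\mathsf{ZPP}$, no polynomial-time algorithm can distinguish the $m\times\lceil m^C\rceil$ matrices that satisfy the RIP of order $m^{1-\eps}$ with parameter $\delta$ from those that do not satisfy the RIP of order $m^\eps$ with parameter $\delta+m^{-1-\eps}$.
\end{theorem}

\begin{proof}
Let $\Phi$ be the $N\times N$ matrix given by Theorem~\ref{square} with $\eps/2$ in place of $\eps$. Set $m'=\lceil\sqrt N\rceil^2$ and $m=N+m'$, so that $2N\le m\le3N$ for large $N$. Draw a random matrix $B$ as above, with $m'$ rows and $\lceil m^C\rceil-N$ columns. Output
\[
\Phi'=\begin{pmatrix}\Phi&0\\0&B\end{pmatrix}.
\]
Squared norms add over the two blocks. So $\Phi'$ has the RIP with a given order and parameter exactly when both blocks do.

If the formula is satisfiable, $\Phi'$ is of the second kind for every choice of $B$. If it is unsatisfiable, $\Phi'$ is of the first kind with probability $1-o(1)$. A distinguishing algorithm would therefore put unsatisfiability in $\mathsf{RP}$. The inclusion $\mathsf{coNP}\subseteq\mathsf{RP}$ implies $\mathsf{NP}=\mathsf{ZPP}$.
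\end{proof}

Table~\ref{summary} collects the results. Two natural strengthenings remain open. The first is to make the margin in $\delta$ constant. The second is to extend Corollary~\ref{ltau} to $\tau=1$. That would follow if the factor $N^\eps$ in Theorem~\ref{subspace}(ii) could be replaced by a constant smaller than $2$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|c|l|}
\hline
Quantity & Format & Gap & Margin in $\delta$ & Assumption & Result\\
\hline\hline
RIP order & $N\times N$ & $N^\eps$ vs.\ $N^{1-\eps}$ & $N^{-1-\eps}$ & $\mathsf P\ne\mathsf{NP}$ & Thm.~\ref{square}\\
RIP order & $m\times m^C$ & $m^\eps$ vs.\ $m^{1-\eps}$ & $m^{-1-\eps}$ & $\mathsf{NP}\ne\mathsf{ZPP}$ & Thm.~\ref{rect}\\
Spark & $N$ columns & $N^\eps$ vs.\ $N^{1-\eps}$ & -- & $\mathsf P\ne\mathsf{NP}$ & Cor.~\ref{ltau}\\
$\ell_\tau$ recovery order & $N$ columns & $N^\eps$ vs.\ $N^{1-\eps}$ & -- & $\mathsf P\ne\mathsf{NP}$ & Cor.~\ref{ltau}\\
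\hline
\end{tabular}
\caption{Gaps that cannot be decided in polynomial time. The constants $\eps,\delta\in(0,1)$, $\tau\in[0,1)$ and $C>1$ are arbitrary.}\label{summary}
\end{table}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{kt}]
We follow the polynomial method of~\cite{KT22}. Since $\ell<p$, knowing $f$ modulo $(Y-y)^\ell$ is equivalent to knowing the jet $(f(y),f'(y),\dots,f^{(\ell-1)}(y))$.

Let $S$ be a nonempty set of at most $K$ polynomials of degree less than $D$. As $pK<h^{\ell+1}$, there is a nonzero polynomial $Q_0(Y,Z_0,\dots,Z_{\ell-1})$, of degree less than $h$ in each variable, that vanishes at $(y,f(y),\dots,f^{(\ell-1)}(y))$ for all $y\in\FF_p$ and $f\in S$. For any $Q$ with these degree bounds, write
\[
Q[f]=Q(Y,f,f',\dots,f^{(\ell-1)}).
\]
This polynomial has degree less than $\Delta<p$. Hence $Q_0[f]=0$ for every $f\in S$.

As long as $Q_i$ involves one of the variables $Z_j$, take the largest such $j$ and put $Q_{i+1}=\partial Q_i/\partial Z_j$. This derivative is nonzero because $h<p$. The sequence ends with a nonzero polynomial in $Y$ alone. So for each $f\in S$ there is a least index $i=i(f)\ge0$ with $Q_{i+1}[f]\ne0$. Say that $y$ is \emph{good} for $f$ if $Q_{i+1}[f](y)\ne0$. All but at most $\Delta$ points are good for $f$.

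Suppose that $y$ is good for two distinct $f,g\in S$ with the same jet at $y$. The values $Q_l[f](y)$ depend only on that jet, and the first nonzero one has index $i(f)+1$. Thus $i(f)=i(g)=i$, and $Q_i[f]=Q_i[g]=0$. Let $Z_j$ be the last variable of $Q_i$. Let $t$ be the order of vanishing of $f-g$ at $y$, so that $j<\ell\le t<D<p$. By Taylor expansion,
\[
0=Q_i[f]-Q_i[g]=Q_{i+1}[g]\cdot(f-g)^{(j)}+E .
\]
Every term of $E$ contains either a derivative of $f-g$ of order less than $j$, or a product of at least two derivatives of order at most $j$. So $E$ vanishes at $y$ to order greater than $t-j$. The first term vanishes to order exactly $t-j$, a contradiction.

The polynomials for which $y$ is good therefore have distinct images. Their expected number is at least $(1-\Delta/p)|S|$.
\end{proof}

\end{document}
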